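# Every planar graph has an induced 4-degenerate subgraph on 11/12 of its vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar graph on $n$ vertices can be made 4-degenerate by deleting at most $n/12$ vertices. This is best possible and confirms a conjecture of Lukot'ka, Mazák and Zhu. The best previous bound was $n/9$. We also disprove the local version of their conjecture.

## 1. Introduction

Graphs are finite and simple. Following [1], to *collect* a vertex is to remove it when its degree is at most 4. To collect a set is to collect its vertices in some order. A graph is 4-degenerate exactly when its vertex set can be collected. Let $\varphi(G)$ be the least size of a set $S$ such that $G-S$ is 4-degenerate.

Lukot'ka, Mazák and Zhu [1] proved that a connected planar graph with $n$ vertices and average degree $d\ge2$ satisfies $\varphi(G)\le (d-2)n/36$. Hence $\varphi(G)<n/9$ for every planar graph. They conjectured that $\varphi(G)\le n/12$, and Gu, Kierstead, Oum, Qi and Zhu [2] repeated the conjecture. The 2026 paper of Clow, Kim and Stacho [3] still lists $n/9$ as the best bound, and I know of no later improvement. We prove the conjecture.

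**Theorem 1.** *Every planar graph on $n$ vertices has an induced 4-degenerate subgraph with at least $11n/12$ vertices.*

Disjoint icosahedra together with isolated vertices show that this is sharp for every $n$.

Theorem 1 improves the bound $(d-2)n/36$ for all $d>5$, and it implies that bound for all $d\geq 2$. Indeed, let $G$ be connected with $m\ge n$ edges, and collect vertices as long as possible. If a nonempty graph with $n'$ vertices and $m'$ edges remains, then $m'\ge 5n'/2$, so
$$\varphi(G)\le n'/12\le (m'-n')/18\le (m-n)/18=(d-2)n/36 .$$

The paper [1] also conjectures that every planar graph with at least 12 vertices has a vertex whose deletion allows 11 others to be collected. This is false.

**Proposition 2.** *There are arbitrarily large planar triangulations in which, after deleting any one vertex, at most 9 vertices can be collected.*

Thus Theorem 1 cannot be proved by removing twelve vertices at a time. We use two ideas from [1]: a potential that counts edges, and discharging inside an innermost short separating cycle. As in [2], certain boundary vertices may not be collected. The main new device is a *mark*, which records a deletion whose position will be chosen later.

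## 2. Marks and a minimal counterexample

An *instance* is a pair $(G,\mathcal M)$, where $\mathcal M$ is a finite list of subsets of $V(G)$, called *marks*, each of size between 1 and 6. We require the following graph $G^*$ to be planar: for each mark $M$, add to $G$ a new vertex, the *hub* of $M$, with neighbourhood $M$. A *solution* is a set $S\subseteq V(G)$ that meets every mark and for which $G-S$ is 4-degenerate.

**Theorem 3.** *Every instance has a solution $S$ with*
$$12|S|\le \Omega(G,\mathcal M):=|V(G)|+\sum_{M\in\mathcal M}(12-|M|).$$

Theorem 1 is the case $\mathcal M=\emptyset$. Until the end of Section 7, let $(G,\mathcal M)$ be a counterexample with $|V(G)|$ minimum. It remains a counterexample if we add edges while keeping $G^*$ planar.

A vertex $t\notin Y$ is a *trigger* of a set $Y$ if $Y$ can be collected after deleting $t$. Put $a(M)=\min(3,|M|)$. We use the following observation twice.

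> **(Sh)** Let $M$ be the vertex set of an edge or a cycle. Suppose $M'\subset M$ has $a(M)-1$ vertices and all vertices of $M\setminus M'$ have degree at most 5. Then every vertex of $M'$ is a trigger of $M\setminus M'$.

This holds because $M\setminus M'$ consists of at most two paths along $M$, and every vertex of $M'$ is adjacent to an end of each.

**Lemma 4.** *We may assume the following.*

*(a) The marks are pairwise disjoint and have size at least 2, and $G$ has minimum degree at least 5.*

*(b) $G$ is plane. Each mark of size 2 is an edge. Each larger mark is the vertex set of a cycle bounding a face, called a marked face. All other faces are triangles, and the outer face is unmarked.*

*(c) Each mark $M$ has at least $a(M)$ vertices of degree at least 6.*

*Proof.* (a) If a vertex $x$ forms a mark or lies in two marks, delete $x$ and all marks containing it. This lowers $\Omega$ by at least 12, and we add $x$ to a solution of the smaller instance. Next, if $d(x)\le4$, remove $x$ from $G$ and from its mark, if any. This does not increase $\Omega$, and a solution of the smaller instance solves the original one.

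(b) Embed $G^*$. For each hub, draw edges between its consecutive neighbours close to the hub, redrawing those that already exist. Different marks do not interfere, by (a). Delete the hubs, and add edges in unmarked faces as long as the graph stays simple. The vertices on an unmarked face then form an outerplanar clique, so the face is a triangle. Since the marks are disjoint, some face is unmarked, and we make it the outer face.

(c) Otherwise choose $M'$ as in (Sh), remove $M\setminus M'$ from $G$, and replace $M$ by $M'$. This preserves $\Omega$, and a solution of the smaller instance solves the original one. ∎

**Lemma 5.** *Let $Y$ be a nonempty set of unmarked vertices, and let $T$ be a set of triggers of $Y$ in $G$ with $1\le|T|\le6$. If $Y$ is connected or $|T|=1$, then $|Y|+|T|\le11$.*

*Proof.* Otherwise remove $Y$ and add the mark $T$. This does not increase $\Omega$. Every trigger has a neighbour in $Y$, so a connected $Y$ can be contracted to the new hub. A mark of size 1 never affects planarity. Thus we obtain a smaller instance, and its solutions solve $(G,\mathcal M)$. ∎

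## 3. Reduction to two lemmas

Among the cycles of length at most 4 with a vertex inside, choose one, $C$, whose closed disc is minimal. Such cycles exist, since the outer triangle is one. Let $\ell\in\{3,4\}$ be its length, let $G_0$ be the part of $G$ in the closed disc, and let $I=V(G_0)\setminus V(C)$. Then $C$ has no chord in $G_0$, and:

> **(F)** No cycle of $G_0$ of length at most 4, other than $C$, has a vertex inside.

Vertices of $I$, and marks meeting $I$, are called *inner*. In a graph $J$ with $V(C)\subseteq V(J)\subseteq V(G_0)$ we collect only inner vertices. A set $S$ *clears* $J$ if all inner vertices of $J-S$ can be collected.

For a set $X$ of inner vertices of $J$, let $e(X)$ be the number of edges with both ends in $X$, and $m(X)$ the number with at least one end in $X$. Define
$$\sigma(X)=3|X|-e(X),\qquad \varepsilon(X)=\sum_{x\in X}(d_J(x)-5),$$
$$w(X)=m(X)-2|X|=\sigma(X)+\varepsilon(X).$$
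Write $w(J)$ for $w(V(J)\cap I)$.

A *core* is an induced subgraph $H$ of $G_0$ containing $C$ such that all its inner vertices have degree at least 5 and every inner mark has a vertex outside $H$. A *hole* is a face of $H$ containing a vertex of $G_0-V(H)$. Every other bounded face of $H$ is an unmarked triangular face of $G$. Put
$$\Psi(H)=w(H)+\text{number of holes of }H .$$

For a set $X$ of inner vertices of a core $H$, let $h(X)$ be the number of holes incident with $X$. Put $\nu(X)=w(X)+h(X)$, and let $T(X)$ be the set of vertices of $C$ that are triggers of $X$ in $H$.

The *closure* $\operatorname{cl}(u)$ of an inner vertex $u$ consists of $u$ and all vertices removed by collecting as long as possible in $H-u$. A closure $X$ is connected, and $H-X$ is a core. Removing $X$ merges all faces incident with $X$ into one hole. Hence
$$\Psi(H)-\Psi(H-X)=\nu(X)-1. \tag{1}$$

**Lemma A.** *There are a core $H$ and, for each inner mark $M$, a set $N_M\subseteq M\cap V(C)$, together with a vertex $s_M\in M\cap I$ whenever $N_M=\emptyset$, such that:*

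*(i) $\Psi(H)\le |I|+\ell-3-\sum_{M\text{ inner}}(|M|-|N_M|)$;*

*(ii) every set that contains all the $s_M$, meets all nonempty $N_M$, and clears $H$, also clears $G_0$.*

**Lemma B.** *Every core with an inner vertex has a closure $X$ with $\nu(X)+|T(X)|\ge13$.*

*Proof of Theorem 3 from these lemmas.* Start with the core $H$ of Lemma A. Repeatedly remove a closure $X_i=\operatorname{cl}(u_i)$ given by Lemma B, with trigger set $T_i=T(X_i)$, until only $C$ remains. Since $\Psi(C)=1$, equation (1) gives $\sum_i(12-|T_i|)\le\Psi(H)-1$. As $\ell\le4$, Lemma A(i) yields
$$\sum_i(12-|T_i|)+\sum_{M\text{ inner}}(12-|N_M|)\le |I|+\sum_{M\text{ inner}}(12-|M|). \tag{2}$$

Let $S_0$ consist of the $s_M$ and of those $u_i$ with $T_i=\emptyset$. Let $\mathcal M'$ consist of the non-inner marks and all nonempty $N_M$ and $T_i$. Then $(G-I,\mathcal M')$ is an instance: the hub of $M$ serves for $N_M$, and the disjoint connected sets $X_i$ contract to hubs for the $T_i$.

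By minimality this instance has a solution $S'$ with $12|S'|\le\Omega(G-I,\mathcal M')$. The set $S=S'\cup S_0$ meets all marks and clears $H$. It therefore clears $G_0$, so it solves $(G,\mathcal M)$. By (2), $12|S|\le\Omega(G,\mathcal M)$, a contradiction. ∎

## 4. Proof of Lemma A

We modify a graph $J$, initially $G_0$, together with the inner marks. Each mark carries the cyclic order of its face or edge. When a vertex is removed from $J$, it is also removed from its mark, and nonadjacent vertices that become consecutive in that mark are joined. The new edges can be drawn in the marked faces, so $J$ stays planar.

Call a vertex *high* if it lies on $C$ or has degree at least 6. There are three *tidying moves*.

1. If a mark $M$ has become a single inner vertex $x$, set $s_M=x$ and $N_M=\emptyset$, discard the mark, and remove $x$.
2. Remove an inner vertex of degree at most 4 that does not form a mark by itself.
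3. If a current mark $M$ with $|M|\ge2$ has fewer than $a(M)$ high vertices, keep $a(M)-1$ of its vertices, including all high ones, and remove the others from $J$.

By Lemma 4, no move applies initially. Whenever no move applies and some mark $M_0$ still has an inner vertex, proceed as follows.

- If $M_0$ has an inner vertex $s$ of degree at least 6, choose $s$ as a *seed*.
- Otherwise $M_0$ has at least three vertices on $C$. If $M_0$ has already lost a vertex, just replace it by $M_0\cap V(C)$, without changing $J$.
- In the remaining case $M_0$ has two consecutive inner vertices $s,s'$, both of degree 5. Choose $s$ as a seed.

To justify the last case, suppose an inner vertex $x\in M_0$ has both its neighbours along $M_0$ on $C$. These two edges split the disc. The part not containing the marked face is bounded by a cycle of length at most 4, so (F) gives $d(x)\le3$, which is false.

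Having chosen a seed $s$, set $s_{M_0}=s$ and $N_{M_0}=\emptyset$, discard the mark $M_0$, remove $s$, and apply tidying moves as long as possible. Call this a *round*.

**Claim.** *Each round lowers $P=w(J)-\sum a(M)$, summed over the current marks, by at least 1.*

*Proof.* Let $X$ be the set removed in the round. Degrees and edge counts refer to the start of the round. Write $M'$ for what remains of a mark $M\ne M_0$, with $M'=\emptyset$ if it is discarded. In each $M\setminus M'$ we can choose $a(M)-a(M')$ vertices of degree at least 6. Let $B$ be the set of all chosen vertices, and let $k$ be the number of new edges present at the end of the round. Then $P$ drops by at least $\Gamma-a(M_0)$, where
$$\Gamma=w(X)-|B|-k .$$

Each of the $k$ new edges replaces a nonempty path of removed vertices along a mark. These paths are disjoint, and their ends supply $2k$ edges leaving $X$. Also
$$|X\setminus(B\cup M_0)|\ge k. \tag{3}$$
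Indeed, if $|M'|\ge3$ then $B\cap M=\emptyset$. If $|M'|=2$ and its edge is new, then $|M|\ge4$ and $|B\cap M|=1$.

Suppose $k\le2$. We have $\Gamma\ge\sigma(X)+d(s)-5-k$. If $|X|=1$, then $d(s)\ge6$ and $k=0$. If $|X|=2$, then $\sigma(X)\ge5$ and $k\le1$. If $|X|\ge3$, then $\sigma(X)\ge6$ by planarity. In each case $\Gamma\ge4\ge a(M_0)+1$.

Suppose $k\ge3$. We use the identity
$$2\Gamma=\sum_{x\in X}(d(x)-4)+\#\{\text{edges leaving }X\}-2|B|-2k .$$
The vertices of $B$ and the $2k$ edges above cancel the last two terms. The vertices counted in (3) contribute at least $k$.

The vertices and edges along $M_0$ contribute at least $a(M_0)+1$. If $d(s)\ge6$, then $s$ gives 2, and each of its $a(M_0)-1$ neighbours along $M_0$ gives 1, either by lying in $X$ or through a leaving edge. If $d(s)=5$, then $s$, $s'$ and two leaving edges give 4.

Thus $2\Gamma\ge a(M_0)+4$. Since $a(M_0)\in\{2,3\}$ and $\Gamma$ is an integer, $\Gamma\ge a(M_0)+1$. ∎

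At the end all remaining marks lie in $V(C)$. They are the nonempty sets $N_M$. Obtain $H$ from $G_0[V(J)]$ by collecting as long as possible. Every inner mark has lost a vertex, so $H$ is a core. Statement (ii) follows by tracing the steps backwards, using (Sh) for move 3. Added edges only make clearing harder.

Let $r$ be the number of rounds. By Euler's formula,
$$w(G_0)=|I|+\ell-3-\sum_{M\text{ inner}}(|M|-a(M)),$$
so initially $P=|I|+\ell-3-\sum|M|$. Replacing $M_0$ by $M_0\cap V(C)$ does not change $P$. Hence at the end
$$w(J)+r\le|I|+\ell-3-\sum(|M|-|N_M|).$$
The number $2w(J)$ is the sum of $d(x)-4$ over inner vertices plus the number of edges between inner vertices and $C$. All these terms are nonnegative and $H\subseteq J$, so $w(H)\le w(J)$. For (i), it remains to show that every hole of $H$ contains a seed.

Let $Y$ be the set of removed vertices in a hole with no seed, and consider the first step that removes a vertex of $Y$. Any removed vertex that is adjacent in $G_0$ to a vertex of $Y$, or shares a mark with one, lies in $Y$. So before this step the vertices of $Y$ have all their original neighbours, and the marks meeting $Y$ are intact. The step therefore cannot be move 1, move 2 or a final collection. Move 3 would, by Lemma 4(c), remove a high vertex, which it never does. This contradiction proves Lemma A. ∎

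## 5. Small sets in a core

Let $H$ be a core with an inner vertex. Degrees now refer to $H$, and a *5-vertex* is an inner vertex of degree 5. We write $N(X)$ for the set of neighbours of $X$ outside $X$. An inner vertex is *exposed* if it is incident with a hole. An unexposed inner vertex is unmarked and has the same neighbours in $H$ as in $G$.

By (F), a cycle of $H$ of length at most 4, other than $C$, either has a chord inside or bounds a triangular face. For a connected set $X$ of at least three inner vertices, Euler's formula gives
$$\sigma(X)=6+\sum_F(|F|-3),$$
where $F$ runs over the faces of $H[X]$ and $|F|$ is the length of the boundary. Considering outer boundary walks of length at most 5 gives the following list for connected $X$.

| $\sigma(X)$ | $H[X]$ |
|---|---|
| 3 | a vertex |
| 5 | an edge |
| 6 | a triangle |
| 7 | a path on three vertices, or a diamond ($K_4$ minus an edge) |
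| 8 | a paw (a triangle with a pendant edge), or a triangulated disc bounded by a 5-cycle |

In all other cases $\sigma(X)\ge9$. If $H[X]$ has a non-triangular bounded face, then both that face and the outer face have length at least 5, so $\sigma(X)\ge10$.

Let $Q$ be $C$ or a 5-cycle of $H$. Suppose that inside $Q$ there is no hole and there is a nonempty set $Y$ of vertices. Then $Q$ has no chord inside, so $Y$ is connected, and Euler's formula gives
$$\sigma(Y)+\varepsilon(Y)=|Y|+|Q|-3. \tag{4}$$
By the table, if $|Q|=5$ then $|Y|=1$ or $|Y|\ge6$.

A *wheel* is an unexposed 5-vertex, its *centre*, together with its neighbours, its *rim*. A *cap* is a wheel of six unexposed 5-vertices whose outside neighbours form a 5-cycle, its *ring*. Each ring vertex has exactly two neighbours in the cap, and they are consecutive. A *crown* is a cap together with its ring.

**Lemma 6.** *A connected set $L$ of at least six unexposed 5-vertices is a cap.*

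*Proof.* Every neighbour of $L$ is a trigger of $L$ in $G$. By Lemma 5, $|N(L)|\le5$ and $|L|+|N(L)|\le11$. The face of $H-L$ containing $L$ is made up of the triangles at $L$, and its boundary has vertex set $N(L)$. Let $Q$ be the cycle of this boundary that encloses $L$.

If $|Q|=5$, then $L$ is the whole inside of $Q$ and $|L|=6$. By (4), $\sigma(L)=8$, so $L$ is a wheel, and hence a cap.

Otherwise $Q=C$. Any other cycle of the boundary shares at most one vertex with $C$, so it is a triangle and has no vertex inside. Thus $V(G_0)=L\cup N(L)$ and $H=G_0$. Now (4) gives $8\le\sigma(I)\le|I|+\ell-3\le8$. So $I$ is bounded by a 5-cycle with $6-\ell\in\{2,3\}$ vertices inside, which is impossible. ∎

**Lemma 7.** *A connected set $X$ of inner vertices with $|X|\ge6$, $\sigma(X)=8$ and $\varepsilon(X)\le1$ is a wheel or a crown.*

*Proof.* Let $Y$ be the inside of the outer 5-cycle $Q$ of $H[X]$. Its vertices are unexposed. It has no cut vertex $z$: otherwise some path $qzq'$ with $q,q'\in V(Q)$ would have vertices of $Y$ on both sides, contrary to (F). So the 5-vertices of $Y$ form a connected set, and Lemma 6 gives $|Y|\le6+\varepsilon(Y)$.

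If $|Y|=7$, then (4) gives $\sigma(Y)=8$, and we obtain a 5-cycle with exactly two vertices inside, which is impossible. If $|Y|=6$, then (4) gives $\varepsilon(Y)=0$, so $Y$ is a cap. Otherwise $|Y|=1$. ∎

To prove Lemma B, assume from now on that
$$\nu(X)+|T(X)|\le12\quad\text{for every closure }X\text{ in }H. \tag{$*$}$$

Let $A$ be the closure of a 5-vertex $x$, and let $u\notin A$ be an inner neighbour of $x$. Then $A\subset\operatorname{cl}(u)$. The set $Y_u=\operatorname{cl}(u)\setminus A$ is the closure of $u$ in $H-A$, and it is incident with the hole left by $A$. Write $\varepsilon'$ for $\varepsilon$ computed in $H-A$. By (1), $\nu(\operatorname{cl}(u))\ge\nu(A)+\sigma(Y_u)+\varepsilon'(Y_u)$. Therefore
$$\sigma(Y_u)+\varepsilon'(Y_u)\le12-\nu(A). \tag{5}$$

## 6. Closures of 5-vertices

**Lemma 8.** *The closure $A$ of any 5-vertex $x$ satisfies $\nu(A)\le9$.*

*Proof.* Suppose $\nu(A)\ge10$. Let $K$ be the set of 5-vertices with closure $A$, and let $T=N(K)\cap V(C)$. By (5), $N(K)\subseteq A\cup T$. Every 5-vertex adjacent to a vertex of $K$ is in $K$. Also $T\subseteq T(A)$, so $(*)$ gives $|T|\le2$ and
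$$\sigma(A)+\varepsilon(A)+h(A)+|T|\le12. \tag{6}$$

### Step 1: $K$ contains an exposed vertex and all 5-vertices of $A$

Since $\nu(\{x\})\le8$, the vertex $x$ has a neighbour $x'\in K$. By (F), $x$ and $x'$ have at most two common neighbours. So $|K\cup N(K)|\ge8$, whence $|A|\ge6$ and $\sigma(A)\ge8$. By (6), $|N(K)|\le\varepsilon(A)+|T|\le4$.

If no vertex of $K$ were exposed, $N(K)$ would contain a cycle enclosing $x$. This contradicts (F), since $|T|\le2$. So $K$ has an exposed vertex, and $h(A)\ge1$.

Suppose a 5-vertex of $A$ has closure $B\ne A$. Then $B$ misses $K\cup N(K)$. So $Y=A\setminus B$, which is the closure of $x$ in $H-B$, has at least six vertices. We have
$$11-|T|\ge w(A)=w(B)+w_{H-B}(Y)\ge3+8 .$$
Thus $T=\emptyset$, and by Lemma 7, $Y$ is a wheel or crown of 5-vertices in $H-B$. Its five outer vertices have neighbours outside $A$, so they are not in $K$. Its other vertices are unexposed. This contradicts the previous paragraph.

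### Step 2: $\sigma(A)\ge9$ or $\varepsilon(A)\ge2$

Otherwise $A$ is a wheel or a crown. Let $r_1\dots r_5$ be its outer cycle, labelled so that $r_1,\dots,r_4\in K$. In a wheel, these four vertices are adjacent to the centre and to both vertices of $T$, giving a $K_{3,3}$.

In a crown, each $r_i\in K$ has exactly one neighbour $t_i\in T$. No vertex outside $A$ is adjacent to both $r_{i-1}$ and $r_{i+1}$ (indices modulo 5). Otherwise (F) would make $r_i$ an unexposed 5-vertex, contrary to Lemma 6.

It follows that $t_1=t_2\ne t_3=t_4$ and $r_5\notin K$. By (6), $h(A)=1$. It also follows that the edges $r_2r_3$ and $r_4r_5$ lie on holes. These holes are on opposite sides of the path $t_2r_2r_3t_3$, so $h(A)\ge2$, a contradiction.

### Step 3: a curvature count

Let $D=H[A\cup T]$ and $Z=A\setminus K$. Call the vertices of $Z\cup T$ *terminals*. By Step 1 and (6), there are at most $\varepsilon(A)+|T|\le3$ of them.

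Call a face of $D$ *small* if it is a bounded triangular face, and *large* otherwise. Let $f\ge1$ be the number of large faces. By (F), each large face has at least five vertices, so it has a vertex of $K$. Since $D$ is induced and contains $N(K)$, each corner of a large face at a vertex of $K$ is a corner of a hole. Thus $f\le h(A)$.

Let $\tau(y)$ and $g(y)$ be the numbers of corners at $y$ in small and large faces, respectively. Give $y$ the charge $6-\tau(y)-3g(y)$. By Euler's formula, the total charge is $6(2-f)$.

A *cell* is a component of the graph induced by the unexposed vertices of $K$. Each of its vertices has charge 1. By Lemma 6, a cell is a cap or has at most five vertices.

At a vertex $y$ outside the cells, a *run* is a maximal sequence of consecutive neighbours lying in cells. A run lies in one cell. It cannot go all the way round $y$, since $y$ would then be a vertex of $Z$ with at least six neighbours in that cell. A run of length $j$ *covers* the $j+1$ small corners beside its edges, and different runs cover different corners.

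**Rule 1.** For each run at $y$, its cell pays $y$ the amount $1/2$ if the run has length 1, and $1$ otherwise.

Thus $y$ receives at most $\tau(y)/3$.

A *fan* is a cell consisting of a path on four vertices and a vertex adjacent to all four. We claim that after Rule 1 *caps have charge 1, fans have charge 0, and all other cells have negative charge.*

A *gap* at a cell vertex is a maximal sequence of consecutive neighbours outside the cell. Rule 1 amounts to paying $q/2$ for each gap of size $q\ge2$. This gives charges $1$, $0$ and $-3/2$ for a cap, a fan and a single vertex. By (F), any other cell $L$ has maximum degree at most 3. Let $k=|L|$, so $2\le k\le5$.

The cell $L$ is not an induced 5-cycle. Otherwise each of its vertices would have gaps of sizes 1 and 2, so $L$ would have exactly five runs. But $L$ would have a neighbour inside it and, by (F), at least five outside it.

So all bounded faces of $H[L]$ are triangles. There are then $3k-3-e(L)$ gaps, one for each corner of the outer face, and their total size is $5k-2e(L)$. A gap of size $q$ costs $q-1-\frac12(q-2)^+$. Hence the remaining charge is
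$$-k-3+\frac12\sum_{y\in L}\Big(d_L(y)+\sum_{\text{gaps at }y}(q-2)^+\Big)\le-k-3+\frac{3k}2<0 .$$
This proves the claim.

The ring of a cap contains a terminal or a vertex with $g\ge2$. Otherwise each ring vertex would be a 5-vertex with exactly one large corner, and the ring edges on large faces would form a perfect matching of a 5-cycle. By Lemma 5, the rings of different caps are disjoint.

Each vertex of $Z$ was collected, so it has at least two neighbours in $A$. A terminal of degree 1 in $D$ therefore lies in $T$, and its neighbour is a vertex of $K$ with $g\ge2$.

**Rule 2.** Each cap pays 1 to a ring vertex that is a terminal or has $g\ge2$. Each terminal of degree 1 in $D$ pays 1 to its neighbour.

All cells now have nonpositive charge. The other final charges are as follows.

**(a) A vertex of $K$ with $g=1$ has charge at most 0.** It starts with $-1$ and has $\tau=4$. Equality holds only if it has one run of length 3, one run of length 2, or two runs of length 1.

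**(b) A vertex of $K$ with $g\ge2$ has charge at most 0.** If $g=2$, it has at most $-2$ after Rule 1, and it has at most one neighbour of degree 1. If $g\ge3$, it has at most $-9/2$ after Rule 1, and it then receives at most 3. Equality requires a neighbour of degree 1.

**(c) A terminal with $g\ge2$ has charge at most 0.** It has at most $-2\tau/3$ after Rule 1, and $\tau\ge3$ if a cap pays it. Equality requires $\tau=0$.

**(d) A terminal with $g=1$ has charge at most 2.** If $\tau\le1$, its charge is 2. After Rule 1 it has at most $3/2$ if $\tau=2$, and at most 1 if $\tau\ge3$. Equality requires $\tau\le1$ or a payment from a cap under Rule 2.

**(e) A terminal $z$ with $g=0$ has charge at most 2.** Here $z$ is an unexposed inner vertex of degree at least 6. If $d(z)\ge7$, it has at most 1 after Rule 1, because payments are half-integers.

If $d(z)=6$ and $z$ is on the ring of a cap, it has no second run. Otherwise the cap, $z$ and a vertex of that run would form a connected set of eight unmarked vertices triggered by the other four ring vertices, contrary to Lemma 5. So $z$ again has at most 1 after Rule 1.

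In the remaining case $d(z)=6$ and $z$ receives at most 2 in total. Equality in (e) thus requires a payment from a cap under Rule 2, or $d(z)=6$ and two runs of length 2.

### Step 4: the case $f=1$

The total charge is 6. So there are three terminals, each of charge 2, and every cell is a fan or a cap. By (6) and Step 2, $\sigma(A)=8$ and $|Z|=\varepsilon(A)\ge2$. Thus $H[A]$ is a triangulated disc bounded by a chordless 5-cycle, and all its vertices have $\tau\ge2$.

At most $5+3$ vertices of $D$ lie outside the cells, so there is at most one cap. By (c)–(e), some unexposed $z\in Z$ has degree 6 and two runs of length 2.

These runs lie in different cells. Otherwise, since a fan or cap has a vertex adjacent to all its other vertices, a cycle of length at most 4 through $z$ would separate the remaining two neighbours of $z$, contrary to (F). The two cells and $z$ form a set of at least 11 unmarked vertices. Either remaining neighbour of $z$ triggers this set, contrary to Lemma 5.

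### Step 5: the case $f\ge2$

Now $h(A)\ge2$. If $T=\emptyset$, then $\sigma(A)\ge10$, so (6) gives $\varepsilon(A)=0$. If $T\ne\emptyset$, then (6) and Step 2 give $\sigma(A)=9$, $\varepsilon(A)=0$ and $|T|=1$. In that case $H[A]$ has no non-triangular bounded face, so the vertex of $T$ lies on every large face of $D$ and has $g\ge2$.

In both cases $Z=\emptyset$ and $f=h(A)=2$. The total charge is 0 and no charge is positive, so all charges are 0.

By (b), no vertex of $K$ has $g\ge2$. By (c), a vertex of $T$ would have $\tau=0$, forcing $g\ge2$ at its neighbours. So there are no terminals. Hence there are no caps, every cell is a fan, and every exposed vertex of $D$ is of one of the three types in (a). In particular, a fan exists.

The middle edge of the path in a fan is a run of length 2 at some vertex. That vertex has an uncovered small corner, which belongs to a triangle with no cell vertex. All three vertices of this triangle have an uncovered small corner, so each has exactly one run, of length 2. At each of them, exactly one of the two edges of the triangle therefore lies on a large face. This gives a perfect matching of a triangle, a contradiction. ∎

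## 7. Proof of Lemma B

We continue to assume $(*)$. Since $H$ has an inner vertex and minimum degree at least 2, (F) shows that every hole either has total boundary length at least 6 or is bounded by a 5-cycle. Call the latter a *pentagon*. No pentagon consists of five 5-vertices, since their closure would have $\sigma\ge10$, contrary to Lemma 8.

For an inner vertex $x$, let $c(x)$ be its number of corners in holes, plus 1 if $x$ has a neighbour on $C$. Corners in pentagons are not counted when $d(x)\ge6$. Give $x$ the charge $6-d(x)-c(x)$.

### The total charge is positive

Let $b$ be the number of edges between $C$ and the inner vertices. Euler's formula gives
$$\sum_{x\text{ inner}}(6-d(x))\ge6-2\ell+b+\sum_{F\text{ hole}}(2|F|-6).$$
Suppose $\ell_0$ edges of $C$ lie on bounded triangular faces. The third vertices of these faces are inner and, by (F), distinct. So at most $b-\ell_0$ inner vertices are adjacent to $C$.

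A hole $F$ incident with $k$ edges of $C$ has at most $2|F|-6-k$ counted corners. Indeed, it has at most $|F|-k$ of them, and at most $4-k$ if it is a pentagon. Summing over the holes shows that the total charge is at least $6-\ell>0$.

### Redistribution

Only unexposed 5-vertices with no neighbour on $C$ have positive charge. Call them *deep*; each has charge 1. Every other inner vertex $u$ has *capacity* $d(u)-6+c(u)\ge0$. We obtain a contradiction by moving all charge off the deep vertices without exceeding any capacity.

Let $K$ be a component of the graph induced by the 5-vertices that contains a deep vertex. Let $A$ be the common closure of its vertices, so $w(A)\le\nu(A)\le9$.

A *border vertex* is an inner vertex $u\in N(K)\setminus A$. Inequality (5) applies to it. Call $u$ *tight* if it has degree 5 in $H-A$, and *loose* otherwise. If $u$ has $j(u)$ neighbours in $A$, then
$$d(u)-6\ge j(u)-1,\qquad\text{and}\qquad d(u)-6\ge j(u)\ \text{ if $u$ is loose}. \tag{7}$$

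**Case 1: $K=\{x\}$.** At least three neighbours of $x$ have degree at least 7. Otherwise, deleting a neighbour of largest degree lets us collect $x$ and then, going round its neighbourhood, all its neighbours of degree 6. This closure has at least five vertices and $\varepsilon\ge5$, so it has $w\ge13$, contrary to $(*)$. The vertex $x$ sends $1/3$ to each of three neighbours of degree at least 7.

**Case 2: $|K|\ge2$ and $w(A)\le6$.** Then $A=K$ is an edge or a triangle. The border neighbours of a deep $x\in K$ form an induced path on four or three vertices, respectively. If at most one of them were loose, some $Y_u$ would contain the whole path. Then $\sigma(Y_u)$ would be at least 8 or 7, respectively, contrary to (5). Each deep $x\in K$ sends $1/2$ to each of two loose neighbours.

**Case 3: $w(A)\ge7$.** Call a border vertex *private* if all 5-vertices adjacent to it lie in $K$. We will send charge only to private vertices and to vertices of $K$.

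If $\nu(A)\ge8$, then (5) gives $Y_u=\{u\}$ for every border vertex $u$. In that case two adjacent border vertices are both loose. If $\nu(A)=9$, then all border vertices are tight, and so no two are adjacent.

We first show that all 5-vertices of $A$ lie in $K$. Otherwise $\varepsilon(A)\ge1$, $|A|\ge4$, and $A$ is not a diamond. So $\sigma(A)=8$, $\varepsilon(A)=1$, and the unique vertex of degree 6 is a cut vertex of $H[A]$. Thus $A$ is a paw and $K$ is an edge. A deep vertex of $K$ then has adjacent border neighbours, although $\nu(A)=9$. This is a contradiction.

Consequently, if $w(A)\ge8$, all border vertices are private. If $w(A)=7$, then $|Y_u|\le2$ for every border vertex $u$. In that case a border vertex $u$ adjacent to another border vertex $u'$ is private. Indeed, a 5-vertex $y\notin A$ adjacent to $u$ would force $u$ to be tight by (5), and then $\{u',u,y\}\subseteq Y_{u'}$.

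Let $x\in K$ be deep with a neighbour outside $A$. Take a longest sequence of consecutive neighbours of $x$ outside $A$, and let $x$ send 1 to its first vertex $u$ in clockwise order. If $w(A)=7$, then $A$ is a triangle, a path on three vertices or a diamond, so the sequence has at least two vertices. Thus $u$ is always private.

Each sender $x$ determines a triangular face $xx'u$, where $x'\in A$ precedes $u$ around $x$. By orientation, different senders determine different faces. Since $u$ has neighbours outside $A$, it lies on at most $j(u)-1$ such faces. So $u$ receives at most $j(u)-1$, which (7) allows.

It remains to treat deep vertices with all their neighbours in $A$. If one exists, then $|A|\ge6$ and $\sigma(A)\ge8$. If $\sigma(A)=9$, then $\varepsilon(A)=h(A)=0$, so $A$ is a cap by Lemma 6. But a cap has $\sigma=8$. Hence $\sigma(A)=8$ and $\varepsilon(A)\le1$, and $A$ is a wheel or a crown.

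*Wheel.* We must place one unit from the centre. If some rim vertex is deep, it has two adjacent border neighbours. They are loose, so by (7) either can accept one more unit.

If no rim vertex is deep, nothing has yet been sent from $K$. Send the unit to a rim 5-vertex with $c\ge2$, or to a border vertex forming a triangular face with a rim edge. Either has capacity at least 1.

One of these recipients exists. Otherwise the outer face at each rim edge is a hole or a triangle with its third vertex on $C$. Every rim edge has an end that is a 5-vertex with $c\le1$, so all five of these faces are triangles. Two of their third vertices coincide, since $\ell\le4$. That vertex is adjacent to both rim neighbours of some rim vertex $r$, and (F) gives $d(r)\le4$, a contradiction.

*Crown.* We must place six units from the cap. By Lemma 6, every 5-vertex of the ring is exposed. Hence $h(A)=1$ and $\varepsilon(A)=0$. The one hole is incident with all five ring vertices, so it is not a pentagon.

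Each ring vertex $r$ has one neighbour $u\notin A$, and the edge $ru$ lies on the hole. If $u\in V(C)$, place a unit at $r$, which has $c(r)\ge2$. Otherwise place a unit at the private vertex $u$. It has $c(u)\ge1$, so its capacity is at least $j(u)$. This places five units.

Since a 5-cycle has no perfect matching, some ring vertex has two corners in the hole. It can accept the sixth unit.

### No capacity is exceeded

A recipient in Case 3 receives from only one component $K$, and its capacity was checked there.

Suppose $u$ receives from a component $K$ in Case 2. It gets at most $j(u)/2\le(d(u)-6)/2$ from $K$. Since $u$ is loose and $\nu(A)\ge5$, inequality (5) gives $\sigma(Y_u)\le6$, so $Y_u$ is a clique. Thus $u$ is adjacent to at most one other component of 5-vertices. That component also sends it at most $(d(u)-6)/2$.

Finally, suppose $u$ receives only in Case 1. Then $d(u)\ge7$, and no two senders are consecutive around $u$. So $u$ receives at most $\frac13\lfloor d(u)/2\rfloor\le d(u)-6$.

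All final charges are nonpositive, but their sum is positive. So $(*)$ is false. This proves Lemma B, and with it Theorems 3 and 1. ∎

## 8. Proof of Proposition 2

Subdivide each face of the icosahedron regularly into $k^2$ triangles, where $k\ge10$. The result has twelve vertices of degree 5, at mutual distance at least 10. All other vertices have degree 6.

For each vertex $x$ of degree 5, exactly five vertices at distance 2 from $x$ have two neighbours in $N(x)$. Each of them forms a face with two vertices at distance 3 from $x$. These 60 faces are pairwise vertex-disjoint. Glue an icosahedron into each, adding nine new vertices of degree 5. The three vertices of each such face now have degree 9.

Deleting a vertex $u$ allows a collection only if $u$ has a neighbour of degree 5. There are two possibilities.

- If $u$ is adjacent to one of the twelve original vertices $x$, we collect $x$ and its other four neighbours. The vertices at distance 2 from $x$ are left with degree 5 or 7, so the process stops.
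- If $u$ lies in a glued icosahedron, we collect its new vertices other than $u$. The remaining vertices of its triangle keep degree at least $9-3-1=5$. Every other neighbour of $u$ had degree at least 6 and loses only $u$, so the process stops.

In every case at most nine vertices are collected. ∎
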